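\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\BA}{\mathbb{A}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\Fg}{\mathfrak{g}}
\newcommand{\Fn}{\mathfrak{n}}
\newcommand{\Fp}{\mathfrak{p}}
\newcommand{\Fq}{\mathfrak{q}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\RO}{\mathrm{O}}
\newcommand{\RU}{\mathrm{U}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\wt}{\widetilde}
\newcommand{\ul}{\underline}
\newcommand{\str}[1]{\langle #1\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Wave Front Sets of Arthur Packets: An Elementary Proof]
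{On the Upper Bound for Wave Front Sets of Global Arthur Packets: An Elementary Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Jiang and Liu that bounds the Fourier coefficients of the automorphic forms in a global Arthur packet of a classical group. The proof uses the Satake parameter at one place, an averaging argument and linear algebra. It needs no classification of unitary representations, no character expansion, and no previously computed wave front set.
\end{abstract}

\maketitle

\section{Introduction}

An automorphic form on a reductive group over a number field $k$ has a family of Fourier coefficients for each nilpotent orbit in the Lie algebra. The orbits with non-zero coefficients measure the size of the representation generated by the form. They also decide which integral representations and descent constructions apply to it. For the discrete spectrum of a classical group, these orbits are constrained by the Arthur parameter. This paper gives an elementary proof of that constraint.

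Let $\BA$ be the adele ring of $k$. Throughout, $G_n$ is one of the quasi-split groups $\Sp_{2n}$, $\SO_{2n+1}$, $\RO_{2n}^{\alpha}$, or a unitary group $\RU_n$, quasi-split or an inner form, attached to a quadratic extension $E/k$. The {\it wave front set} of an irreducible automorphic representation $\pi$ of $G_n(\BA)$ consists of the nilpotent orbits that support a non-zero generalized Whittaker--Fourier coefficient of $\pi$ (Section 2). We write $\Fp(\pi)$ for the set of their partitions, and $\Fp^m(\pi)$ for the subset coming from maximal orbits.

The endoscopic classification (\cite{Ar13}, \cite{Mok15}, \cite{KMSW14}) divides the discrete spectrum into automorphic $L^2$-packets $\wt{\Pi}_\psi(\epsilon_\psi)$, indexed by parameters
\[
\psi=(\tau_1,b_1)\boxplus\cdots\boxplus(\tau_r,b_r)\in\wt{\Psi}_2(G_n).
\]
For symplectic and orthogonal groups, $\tau_i$ is a self-dual cuspidal representation of $\GL_{a_i}(\BA)$. If $a_i$ is odd, then $\tau_i$ has orthogonal type, so $b_i$ is odd for $\Sp_{2n}$ and $\RO_{2n}^\alpha$, and even for $\SO_{2n+1}$. For unitary groups, $\tau_i$ is a conjugate self-dual cuspidal representation of $\GL_{a_i}(\BA_E)$. Put $\ul{p}(\psi)=[b_1^{a_1}\cdots b_r^{a_r}]$, and let $\eta=\eta_{\Fg^\vee,\Fg}$ be the Barbasch--Vogan--Spaltenstein duality (\cite{Sp82}, \cite{BV85}).

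\begin{conj}[Jiang; Conjecture 4.2, Parts (1) and (2), \cite{J14}]\label{conj}
If $\pi\in\wt{\Pi}_\psi(\epsilon_\psi)$ and $\ul{p}\in\Fp^m(\pi)$, then $\ul{p}\leq\eta(\ul{p}(\psi))$ in the dominance order.
\end{conj}

Jiang and Liu obtained the lexicographic version for $\Sp_{2n}$ in \cite{JL16}, and the full conjecture in \cite[Theorem 1.3]{JL25}. They pass to an unramified component $\pi_v$ and locate it in the Mui\'c--Tadi\'c classification \cite{MT11}. They then combine Okada's computation of the wave front sets of spherical Arthur representations \cite{Oka21}, the theory of M{\oe}glin and Waldspurger \cite{MW87}, and explicit calculations of collapses and expansions of partitions. The main difficulty lies in Okada's theorem, which rests on character expansions, finite groups of Lie type and Hecke algebras.

Later work has concentrated on the harder local problem. Ciubotaru, Mason-Brown and Okada \cite{CMO} treat unipotent representations with real infinitesimal character. Ciubotaru--Kim \cite{CK} and Hazeltine--Liu--Lo--Shahidi \cite{HLLS} reduce the general $p$-adic bound to anti-tempered representations, and \cite{HLLS} announces a proof of that case for classical groups. Liu--Shahidi \cite{LS26} and Atobe--Ciubotaru \cite{AC26} obtain partial and conditional results by endoscopic transfer. The real case is \cite[Corollary 4.6.3]{AIMV26}. We use none of these results.

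Our method is to prove the inequalities that define the dominance order {\it one at a time, with a parabolic subgroup adapted to each}. We show that
\begin{equation}\label{goal}
p_1+\cdots+p_j\leq\sum_{i=1}^r a_i\min(b_i,j)+\varepsilon\qquad(j\geq1),
\end{equation}
where $\varepsilon=1$ for $\SO_{2n+1}$ and $\varepsilon=0$ for all other groups. The Satake parameter of $\pi_v$ is a union of geometric progressions of lengths $b_i$. Given $j$, we regroup them in pairs, never pairing one of length greater than $j$ with one of length at most $j$. This exhibits $\pi_v$ as a subquotient of a representation induced from a {\it character}. The easy bound for such an induced representation gives \eqref{goal} for this $j$, although it may be too weak for other values of $j$.

\begin{thm}[Main Theorem]\label{main}
Let $\psi\in\wt{\Psi}_2(G_n)$ and $\pi\in\wt{\Pi}_\psi(\epsilon_\psi)$. Then $\ul{p}\leq\eta(\ul{p}(\psi))$ for every $\ul{p}\in\Fp(\pi)$. In particular, Conjecture \ref{conj} is true.
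\end{thm}

The underlying local statement, Theorem \ref{local}, contains \cite[Theorem 4.2]{JL25}. It requires neither unitarity nor a condition on the residue characteristic. It is an upper bound, and does not recover the equality proved in \cite{Oka21}.

Several ingredients have earlier sources. The choice of the place $v$ is that of \cite{JL16} and \cite{JL25}. Proving the vanishing of Fourier coefficients by Bruhat theory, at a place where the representation is a constituent of one induced from a character, is a method of Ginzburg, Rallis and Soudry \cite{GRS11}; see also Cai \cite{Cai}. The regrouping identity \eqref{merge} is used with one fixed pairing in \cite{MT11}. Barbasch \cite{Bar10} studies a spherical unipotent representation through several induced modules obtained by such pairings. We also recall, from Kempken \cite{Ke83}, a description of closures of special orbits as intersections of closures of Richardson orbits. This is the geometric counterpart of our argument; we do not use it and have not rechecked the attribution. The contribution here is the choice of pairing as a function of $j$, and the observation that it suffices for the whole theorem.

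Sections 2 and 3 collect definitions and standard facts on Fourier coefficients and unramified representations. Section 4 deduces Theorem \ref{main} from Theorem \ref{local}, which is proved in Section 5.

\section{Fourier coefficients and nilpotent orbits}

We use the definitions of \cite{GGS17}. Let $\Fg$ be the Lie algebra of $G_n$ over $k$ or over a non-Archimedean completion $F=k_v$. Let $V$ be the standard module, taken over a splitting field if necessary. The Jordan type on $V$ of a nilpotent $u\in\Fg$ is denoted by $\ul{p}(u)$. It does not change under field extension. Put $\kappa(X,Y)=\mathrm{tr}_V(XY)$. Using the Killing form instead would only rescale $u$ in what follows.

A {\it neutral pair} $(s,u)$ consists of the semisimple member $s$ and the nilpotent member $u$ of an $\mathfrak{sl}_2$-triple with $[s,u]=-2u$; we allow $(0,0)$. Let $\Fg=\bigoplus_i\Fg_i$ be the grading by the eigenvalues of $\mathrm{ad}\,s$, which are integers. Fix a non-trivial character $\theta$ of $k\backslash\BA$, and use the same letter for its local components. Set
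\[
\Fn=\Fg_{\geq2},\qquad N=\exp\Fn,\qquad
\theta_u(\exp Z)=\theta(\kappa(u,Z)).
\]
The {\it generalized Whittaker--Fourier coefficient} of $\phi\in\pi$ is
\[
\CF_{s,u}(\phi)(g)=\int_{N(k)\backslash N(\BA)}\phi(yg)\,\theta_u(y)^{-1}\,dy .
\]
Thus $\Fp(\pi)$ is the set of all $\ul{p}(u)$ such that $\CF_{s,u}$ is not identically zero on $\pi$.

For a smooth representation $\sigma$ over $F$, we define $\Fp(\sigma)$ in the same way by the non-vanishing of the twisted Jacquet module $\sigma_{N,\theta_u}$. This is the largest quotient of $\sigma$ on which $N(F)$ acts by $\theta_u$. The group $N(F)$ is an increasing union of compact open subgroups, so the functor $\sigma\mapsto\sigma_{N,\theta_u}$ is exact (\cite[Section 2]{BZ76}).

\begin{lem}\label{globloc}
Let $v$ be a finite place and $\ul{p}\in\Fp(\pi)$. Then $\ul{p}\in\Fp(\sigma)$ for some irreducible summand $\sigma$ of the restriction of $\pi_v$ to $G_n^\circ(k_v)$, where $G_n^\circ$ is the identity component.
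\end{lem}

\begin{proof}
Suppose $\CF_{s,u}(\phi)(g)\neq0$ with $\ul{p}(u)=\ul{p}$. After translating $\phi$, we may assume $g_v=1$. Then $\phi'\mapsto\CF_{s,u}(\phi')(g)$ is a non-zero $(N(k_v),\theta_u)$-equivariant functional on $\pi$. As a $G_n(k_v)$-module, $\pi$ is a direct sum of copies of $\pi_v$. The functional is non-zero on some summand $\sigma$ of one of these copies.
\end{proof}

Partitions are written in decreasing order and padded with zeros. For a partition $\nu$ of $|\nu|$ and $j\geq0$, put
\[
S_j(\nu)=\nu_1+\cdots+\nu_j,\qquad
w_j(\nu)=\sum_i\min(\nu_i,j)=S_j(\nu^t).
\]
We use $w_j$ for unordered sequences as well. The dominance relation $\nu\leq\nu'$ means $S_j(\nu)\leq S_j(\nu')$ for all $j$.

A partition is {\it symplectic} if its odd parts have even multiplicity, and {\it orthogonal} if its positive even parts do. These are the Jordan types in symplectic and orthogonal Lie algebras. The collapses $\nu_{\Sp}$ and $\nu_{\RO}$ are the greatest partitions of the respective kinds dominated by $\nu$ (\cite[Sections 5.1 and 6.3]{CM93}). Let $\lambda^+$ be $\lambda$ with its largest part increased by $1$, and let $\lambda^-$ be $\lambda$ with its smallest positive part decreased by $1$. As in \cite[Section 3]{Ac03} and \cite{JL25}, for a Jordan type $\lambda$ in the dual Lie algebra,
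\begin{equation}\label{eta}
\eta(\lambda)=
\begin{cases}
\lambda^t&\text{for }\RU_n,\ \GL_n,\\
(\lambda^t)_{\RO}&\text{for }\RO_{2n}^\alpha,\ \SO_{2n},\\
((\lambda^-)_{\Sp})^t&\text{for }\Sp_{2n},\\
((\lambda^+)_{\RO})^t&\text{for }\SO_{2n+1}.
\end{cases}
\end{equation}

\section{Unramified representations of split classical groups}

Let $F$ be a $p$-adic field with ring of integers $\CO_F$ and residue cardinality $q$. Let $G$ be the group of $F$-points of one of the split groups $\GL_n$, $\Sp_{2n}$, $\SO_{2n+1}$, $\SO_{2n}$. Let $K$ be its group of $\CO_F$-points and $B$ its standard Borel subgroup. Induction is normalized.

We use the Satake classification (\cite[Sections 3 and 4]{Car79}). For an unramified character $\xi$ of the diagonal torus, $\Ind_B^G\xi$ has exactly one irreducible subquotient with a non-zero $K$-fixed vector. This gives a bijection from the Weyl orbits of such $\xi$ to the irreducible unramified representations $\sigma$. Regard $\xi$ as an element of the dual torus, and let $c(\sigma)$ be the multiset of its eigenvalues in the standard representation of the dual group.

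We write unions of multisets additively. For $z\in\BC^\times$ and $m\geq0$, the multiset
\[
z\str{m}=\{zq^{(m-1)/2},zq^{(m-3)/2},\dots,zq^{(1-m)/2}\}
\]
is a {\it string} of length $m$. We omit $z$ when $z=1$. The unramified characters of $\GL_m(F)$ have as parameters exactly the strings of length $m$. The trivial representation of $\Sp_d$ or split $\SO_d$ has parameter
\[
R_d=
\begin{cases}
\str{d+1}&\text{for }\Sp_d,\\
\str{d-1}&\text{for }\SO_d,\ d\text{ odd},\\
\str{d-1}+\str{1}&\text{for }\SO_d,\ d\geq2\text{ even},
\end{cases}
\]
and $R_0=\emptyset$ for $\SO_0$. These formulas are read off from the half sum of the positive roots.

Consider a flag $0=V_0\subseteq\cdots\subseteq V_l=V$, with $V_i^\perp=V_{l-i}$ if $G\neq\GL_n$. Its stabilizer $Q$ is a parabolic subgroup, and the nilradical of its Lie algebra $\Fq$ maps $V_i$ into $V_{i-1}$. We say that $Q$ has {\it type} $\ul{d}=(d_1,\dots,d_l)$, where $d_i=\dim V_i/V_{i-1}$.

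\begin{lem}\label{satake}
Let $\sigma$ be irreducible and unramified. Suppose that
\begin{enumerate}
\item $G=\GL_n$ and $c(\sigma)=\sum_{i=1}^t z_i\str{m_i}$; or
\item $G\neq\GL_n$ and $c(\sigma)=\sum_{i=1}^t(z_i\str{m_i}+z_i^{-1}\str{m_i})+R_d$, with $R_d$ taken for a group in the same series as $G$.
\end{enumerate}
Then $\sigma$ is a subquotient of $\Ind_Q^G\chi$, where $\chi$ is an unramified character and $Q$ has type $(m_1,\dots,m_t)$ or $(m_1,\dots,m_t,d,m_t,\dots,m_1)$, respectively.
\end{lem}

\begin{proof}
Take a standard $Q$ of this type, with Levi subgroup $M$. Let $\chi$ have parameter $z_i\str{m_i}$ on $\GL_{m_i}$, and in case (2) let it be trivial on the remaining factor. Induction in stages embeds $\Ind_Q^G\chi$ in $\Ind_B^G(\chi\delta_{B\cap M}^{-1/2})$. Since $G=QK$, it has a non-zero $K$-fixed vector. Hence it has an irreducible unramified subquotient $\sigma'$ with $c(\sigma')=c(\sigma)$.

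The eigenvalues determine the Weyl orbit, except that for $\SO_{2n}$ they determine it up to inverting one coordinate. So either $\sigma'\cong\sigma$, or $G=\SO_{2n}$ and the two are conjugate under $\RO_{2n}(\CO_F)$. In the latter case we conjugate $(Q,\chi)$, which preserves the type.
\end{proof}

\begin{defn}\label{shape}
An irreducible unramified representation $\sigma$ {\it admits the shape} $\lambda$ if $c(\sigma)$ is a sum of strings whose lengths are the parts of $\lambda$, subject to the following condition when $G\neq\GL_n$. The sum must have the form
\begin{equation}\label{decomp}
c(\sigma)=\sum_i\bigl(z_i\str{m_i}+z_i^{-1}\str{m_i}\bigr)+\sum_h\str{e_h},
\end{equation}
with all $e_h$ odd for $\Sp_{2n}$ and $\SO_{2n}$, and all $e_h$ even for $\SO_{2n+1}$. We call the terms of the first sum {\it pairs} and those of the second {\it singles}.
\end{defn}

The parity condition ensures that $\lambda$ is a Jordan type in the dual Lie algebra, so $\eta(\lambda)$ is defined.

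\section{Arthur parameters and Satake parameters}

\subsection{The shape of an unramified component}\label{place}

Let $\pi\in\wt{\Pi}_\psi(\epsilon_\psi)$. We need only the property that attaches $\psi$ to $\pi$, namely that their Satake parameters agree almost everywhere (\cite[Sections 1.3--1.5]{Ar13}, \cite{Mok15}, \cite{KMSW14}). Explicitly, for almost all finite $v$ at which $G_n^\circ$ is split, all $\tau_{i,v}$ are unramified, and each irreducible summand $\sigma$ of $\pi_v|_{G_n^\circ(k_v)}$ is unramified with
\begin{equation}\label{arthur}
c(\sigma)=\sum_{i=1}^r\ \sum_{z\in c(\tau_{i,v})}z\str{b_i}.
\end{equation}
For $\RU_n$, such a place splits in $E$ and $G_n(k_v)\cong\GL_n(k_v)$. Then $\tau_{i,v}$ means the component at the corresponding place of $E$, twisted by a character if the chosen base change embedding requires it.

For $\RU_n$, put $L=E$. Otherwise, let $L$ be the compositum of the extensions of degree at most $2$ defined by the central characters of the $\tau_i$, together with $k(\sqrt{\alpha})$ for $\RO_{2n}^\alpha$. Infinitely many places of $k$ split completely in $L$, and $G_n^\circ$ is split at almost all of them. Fix such a place $v$ at which \eqref{arthur} holds.

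We claim that each $\sigma$ admits the shape $\ul{p}(\psi)$. For $\RU_n$, this is \eqref{arthur}. In the other cases $c(\tau_{i,v})$ is stable under inversion and has product $1$, so $-1$ occurs in it with even multiplicity. It therefore consists of pairs $\{z,z^{-1}\}$, with one further element $1$ if $a_i$ is odd. Thus \eqref{arthur} has the form \eqref{decomp}, with one single $\str{b_i}$ for each odd $a_i$. As noted in Section 1, these $b_i$ have the required parity.

\subsection{Proof of Theorem \ref{main}}

We prove the following local result in Section 5.

\begin{thm}\label{local}
Let $G$ be as in Section 3, and let $\sigma$ be an irreducible unramified representation of $G$ that admits the shape $\lambda$. Then $\ul{p}\leq\eta(\lambda)$ for every $\ul{p}\in\Fp(\sigma)$.
\end{thm}

Let $\ul{p}\in\Fp(\pi)$, and take $v$ as in Section \ref{place}. By Lemma \ref{globloc}, $\ul{p}\in\Fp(\sigma)$ for some summand $\sigma$ of $\pi_v|_{G_n^\circ(k_v)}$. This summand admits the shape $\ul{p}(\psi)$, so Theorem \ref{local} gives $\ul{p}\leq\eta(\ul{p}(\psi))$. \qed

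\begin{rmk}
An inner form is quasi-split at almost all places. So the same proof applies to any irreducible space of automorphic forms on an inner form of $G_n^\circ$ whose Satake parameters satisfy \eqref{arthur}.
\end{rmk}

\section{Proof of Theorem \ref{local}}

\subsection{Representations induced from a character}

The first lemma is known; it is a consequence of \cite{MW87}. We prove it directly. Step 1 is an instance of the localization principle of \cite[Section 6]{BZ76}. Step 2 uses the contraction familiar from Slodowy slices; compare the use of the Kazhdan filtration in \cite{GS}.

\begin{lem}\label{induced}
Let $Q$ have type $\ul{d}$, let $\chi$ be an unramified character, and let $\sigma$ be a subquotient of $I=\Ind_Q^G\chi$. Then $S_j(\ul{p})\leq w_j(\ul{d})$ for all $\ul{p}\in\Fp(\sigma)$ and all $j\geq1$.
\end{lem}

\begin{proof}
Choose a neutral pair $(s,u)$ with $\ul{p}(u)=\ul{p}$ and $\sigma_{N,\theta_u}\neq0$. By exactness, $I_{N,\theta_u}\neq0$. For a point $x=Qg$ of the compact space $X=Q\backslash G$, put $\Fq_x=\Ad(g^{-1})\Fq$ and $\Fn_x=\Fn\cap\Fq_x$.

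\medskip
{\bf Step 1:} {\it $\kappa(u,\Fn_x)=0$ for some $x\in X$.}

Suppose not. The space $\Fn_x$ is the kernel of the map $\Fn\to\Fg/\Fq$ induced by $\Ad(g)$, and this map depends continuously on $g$. Hence the $N$-stable sets $X_m=\{x:\dim\Fn_x\geq m\}$ are closed, and $\Fn_x$ varies continuously on $X_m\setminus X_{m+1}$.

We show that any $f\in I$ vanishing over $X_{m+1}$ has the same image in $I_{N,\theta_u}$ as some $f'\in I$ vanishing over $X_m$. Since $X_m$ is empty for large $m$ and $X_0=X$, descending induction then gives $I_{N,\theta_u}=0$, a contradiction.

The set $C=X_m\cap\mathrm{supp}f$ is compact and disjoint from $X_{m+1}$. Fix $\gamma\in F$ with $\theta(\gamma)\neq1$. Locally on $C$, we can choose $Z_x\in\Fn_x$ continuously with $\kappa(u,Z_x)=\gamma$. By compactness, we can therefore choose the $Z_x$, for $x\in C$, in a bounded set. Let $N_0$ be a compact open subgroup of $N$ containing every $\exp Z_x$. Give it volume $1$, and put
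\[
f'(g)=\int_{N_0}f(gy)\,\theta_u(y)^{-1}\,dy .
\]
Then $f'$ and $f$ have the same image in $I_{N,\theta_u}$, and $f'(gy)=\theta_u(y)f'(g)$ for $y\in N_0$.

If $x=Qg\in C$, then $g(\exp Z_x)g^{-1}$ is a unipotent element of $Q$, on which $\chi\delta_Q^{1/2}$ is trivial. Thus
\[
f'(g)=f'(g\exp Z_x)=\theta(\gamma)f'(g).
\]
So $f'$ vanishes over $C$, and hence over $CN_0$. Over $X_m\setminus CN_0$, the integrand defining $f'$ is zero. This proves Step 1.

\medskip
{\bf Step 2:} {\it $\ul{p}\leq\ul{p}(Y)$ for some $Y$ in the nilradical of $\Fq_x$.}

Take $x$ as in Step 1. With respect to $\kappa$, the nilradical of $\Fq_x$ is $\Fq_x^\perp$, and $\Fn^\perp=\Fg_{\geq-1}$. Therefore
\[
u\in(\Fn\cap\Fq_x)^\perp=\Fg_{\geq-1}+\Fq_x^\perp .
\]
So $\Fq_x^\perp$ contains an element $Y=u+\sum_{i\geq-1}Y_i$ with $Y_i\in\Fg_i$. As $s$ has integer eigenvalues on $V$, the operator $t^s$ is defined for $t\in F^\times$, and
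\[
t^2\cdot t^sYt^{-s}=u+\sum_{i\geq-1}t^{i+2}Y_i\longrightarrow u\qquad(t\to0).
\]
Hence $\mathrm{rank}\,u^m\leq\mathrm{rank}\,Y^m$ for every $m$. This is equivalent to $\ul{p}(u)\leq\ul{p}(Y)$ (\cite[Section 6.2]{CM93}).

\medskip
{\bf Step 3:} {\it $S_j(\ul{p}(Y))\leq w_j(\ul{d})$.}

There is a flag $(V_i)$ of type $\ul{d}$ with $YV_i\subseteq V_{i-1}$. Let $W\subseteq V$ be the sum of the $j$ largest blocks in a Jordan decomposition for $Y$, and put $W_i=W\cap V_i$. The map $Y:W_i\to W_{i-1}$ has kernel of dimension at most $j$, so $\dim W_i/W_{i-1}\leq j$. Also $W_i/W_{i-1}$ embeds in $V_i/V_{i-1}$. Summing over $i$ gives $\dim W\leq\sum_i\min(d_i,j)$.
\end{proof}

\subsection{One parabolic subgroup for each inequality}

Recall that $\varepsilon=1$ for $\SO_{2n+1}$ and $\varepsilon=0$ otherwise.

\begin{lem}\label{key}
Suppose that $\sigma$ admits the shape $\lambda$, and fix $j\geq1$. Then $\sigma$ is a subquotient of some $\Ind_Q^G\chi$, where $\chi$ is an unramified character and the type $\ul{d}$ of $Q$ satisfies $w_j(\ul{d})\leq w_j(\lambda)+\varepsilon$.
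\end{lem}

\begin{proof}
For $\GL_n$, Lemma \ref{satake} applies with $\ul{d}=\lambda$. Let $G\neq\GL_n$. For $a\geq b\geq0$ of the same parity, we have
\begin{equation}\label{merge}
\str{a}+\str{b}=z\str{\tfrac{a+b}{2}}+z^{-1}\str{\tfrac{a+b}{2}},
\qquad z=q^{(a-b)/4}.
\end{equation}
Indeed, the exponents of $q$ on the right run from $\frac{1-b}{2}$ to $\frac{a-1}{2}$ and from $\frac{1-a}{2}$ to $\frac{b-1}{2}$. So any two singles in \eqref{decomp} can be replaced by a pair.

Call a single {\it long} if its length exceeds $j$, and {\it short} otherwise. If $\str{a}$ and $\str{b}$ are both long or both short, then
\[
\min(a,j)+\min(b,j)=2\min(\tfrac{a+b}{2},j),
\]
so the replacement does not change $w_j(\lambda)$. We may therefore assume that there is at most one long single $\str{a}$ and at most one short single $\str{b}$. We now put these into the form required by Lemma \ref{satake}. The pairs already present contribute equally to $w_j(\lambda)$ and $w_j(\ul{d})$.

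\medskip
{\bf Case $G=\Sp_{2n}$.} The singles have odd length and $|\lambda|$ is odd, so there is exactly one single $\str{e}$. It equals $R_{e-1}$, and $\min(e-1,j)\leq\min(e,j)$.

\medskip
{\bf Case $G=\SO_{2n+1}$.} If there is a short single, combine it with the empty string $\str{0}$ by \eqref{merge}. This again preserves $w_j(\lambda)$. What remains is $\str{a}=R_{a+1}$, where $a=0$ if there is no long single. We have $\min(a+1,j)\leq\min(a,j)+1$.

\medskip
{\bf Case $G=\SO_{2n}$.} The number of singles is even. If there are none, take $d=0$. Otherwise $a>j\geq b$, and
\[
\str{a}+\str{b}=R_{a+1}+z\str{\tfrac{b-1}{2}}+z^{-1}\str{\tfrac{b-1}{2}},
\qquad z=q^{(b+1)/4}.
\]
The left side contributes $j+b$ to $w_j(\lambda)$, and the right side contributes $j+b-1$ to $w_j(\ul{d})$.
\end{proof}

\subsection{Passage to the dual partition}

Let $\sigma$ admit the shape $\lambda$, and let $\ul{p}\in\Fp(\sigma)$. Applying Lemmas \ref{key} and \ref{induced} for each $j$ separately, we obtain
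\begin{equation}\label{ineq}
S_j(\ul{p})\leq w_j(\lambda)+\varepsilon\qquad(j\geq0).
\end{equation}
The next lemma finishes the proof. It would be immediate if $\eta$ were written with the transpose first and the collapse last, as is often done. We check it from \eqref{eta}, so that no comparison of formulas is needed.

\begin{lem}\label{dual}
If $\ul{p}$ and $\lambda$ are Jordan types in $\Fg$ and $\Fg^\vee$ satisfying \eqref{ineq}, then $\ul{p}\leq\eta(\lambda)$.
\end{lem}

\begin{proof}
For $\GL_n$ and $\SO_{2n}$, \eqref{ineq} says that $\ul{p}\leq\lambda^t$, which suffices by the definition of the collapse.

In the other two cases, $\eta(\lambda)=\mu^t$, where $\mu$ is the collapse of $\lambda^-$ or $\lambda^+$. It is a partition of $D=2n+\varepsilon$, and $S_h(\mu)\leq S_h(\lambda)+\varepsilon$ for all $h$. For any partition $\nu$,
\[
w_j(\nu)=\min_{h\geq0}\bigl(jh+|\nu|-S_h(\nu)\bigr).
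\]
Put $\Phi_\nu(j,h)=S_j(\ul{p})+S_h(\nu)-jh$ for $j,h\geq0$. We must show that $\Phi_\mu\leq D$. Since $|\lambda|+\varepsilon=2n+1$, \eqref{ineq} gives
\[
\Phi_\mu\leq\Phi_\lambda+\varepsilon\leq D+1 .
\]
Suppose that $\Phi_\mu(j,h)=D+1$, with $j+h$ minimal. Then $j,h\geq1$, we have $S_h(\mu)=S_h(\lambda)+\varepsilon$, and $(j,h)$ maximizes both $\Phi_\mu$ and $\Phi_\lambda$. Comparison with $(j\pm1,h)$ and $(j,h\pm1)$ yields
\[
p_j>h\geq p_{j+1},\qquad \mu_h>j\geq\mu_{h+1},\qquad \lambda_h\geq j\geq\lambda_{h+1}.
\]
In particular, if $\lambda_h=\lambda_{h+1}$, then both equal $j$.

For symplectic $\nu$, the sum $S_i(\nu)$ is even unless $\nu_i=\nu_{i+1}$ is odd. For orthogonal $\nu$, we have $S_i(\nu)\equiv i\pmod 2$ unless $\nu_i=\nu_{i+1}$ is even.

If $G=\Sp_{2n}$, then $S_j(\ul{p})$ and $S_h(\mu)$ are even and $D+1$ is odd, so $j$ and $h$ are odd. As $\lambda$ is orthogonal, $S_h(\lambda)$ is odd. This contradicts $S_h(\mu)=S_h(\lambda)$.

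If $G=\SO_{2n+1}$, then $j+h-jh\equiv D+1\equiv0\pmod 2$, so $j$ and $h$ are even. Hence $S_h(\mu)$ is even. As $\lambda$ is symplectic, $S_h(\lambda)$ is even too. This contradicts $S_h(\mu)=S_h(\lambda)+1$.
\end{proof}

Theorem \ref{local} follows, and with it Theorem \ref{main}.

\begin{rmk}
The following example shows the effect of varying $Q$. Take $G=\Sp_{10}$ and $c(\sigma)=\str{7}+\str{3}+\str{1}$, so that $\eta(\lambda)=[2^41^2]$. For $j\leq2$ we combine $\str{7}$ with $\str{3}$. The type is $(5,0,5)$, and Lemma \ref{induced} gives $\ul{p}\leq[2^5]$. For $3\leq j\leq6$ we combine $\str{3}$ with $\str{1}$. The type is $(2,6,2)$, and the bound is $\ul{p}\leq[3^21^4]$. Both bounds are strictly greater than $[2^41^2]$. But the minima of their partial sums are $2,4,6,8,9,10$, which are the partial sums of $[2^41^2]$.
\end{rmk}

\begin{thebibliography}{KMSW14}

\bibitem[Ac03]{Ac03}
P. Achar, {\it An order-reversing duality map for conjugacy classes in Lusztig's canonical quotient}. Transform. Groups 8 (2003), 107--145.

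\bibitem[AIMV26]{AIMV26}
J. Adams, A. Ionov, L. Mason-Brown and D. Vogan, {\it The unitarity of Arthur packets for real reductive groups}. arXiv:2606.01609.

\bibitem[Ar13]{Ar13}
J. Arthur, {\it The endoscopic classification of representations: orthogonal and symplectic groups}. Amer. Math. Soc. Colloq. Publ. 61, 2013.

\bibitem[AC26]{AC26}
H. Atobe and D. Ciubotaru, {\it Endoscopic transfer and the wavefront upper bound conjecture}. arXiv:2602.22504.

\bibitem[Bar10]{Bar10}
D. Barbasch, {\it The unitary spherical spectrum for split classical groups}. J. Inst. Math. Jussieu 9 (2010), 265--356.

\bibitem[BV85]{BV85}
D. Barbasch and D. Vogan, {\it Unipotent representations of complex semisimple groups}. Ann. of Math. 121 (1985), 41--110.

\bibitem[BZ76]{BZ76}
I. N. Bernstein and A. V. Zelevinsky, {\it Representations of the group $GL(n,F)$ where $F$ is a non-Archimedean local field}. Russian Math. Surveys 31:3 (1976), 1--68.

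\bibitem[Cai]{Cai}
Y. Cai, {\it Fourier coefficients for degenerate Eisenstein series and the descending decomposition}. arXiv:1606.08872.

\bibitem[Car79]{Car79}
P. Cartier, {\it Representations of $p$-adic groups: a survey}. Proc. Sympos. Pure Math. 33, Part 1 (1979), 111--155.

\bibitem[CK]{CK}
D. Ciubotaru and J.-L. Kim, {\it The wavefront set: bounds for the Langlands parameter}. arXiv:2403.14261.

\bibitem[CMO]{CMO}
D. Ciubotaru, L. Mason-Brown and E. Okada, {\it Wavefront sets of unipotent representations of reductive $p$-adic groups II}. J. Reine Angew. Math. (2025).

\bibitem[CM93]{CM93}
D. Collingwood and W. McGovern, {\it Nilpotent orbits in semisimple Lie algebras}. Van Nostrand Reinhold, 1993.

\bibitem[GRS11]{GRS11}
D. Ginzburg, S. Rallis and D. Soudry, {\it The descent map from automorphic representations of $\GL(n)$ to classical groups}. World Scientific, 2011.

\bibitem[GGS17]{GGS17}
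R. Gomez, D. Gourevitch and S. Sahi, {\it Generalized and degenerate Whittaker models}. Compos. Math. 153 (2017), 223--256.

\bibitem[GS]{GS}
D. Gourevitch and E. Sayag, {\it Annihilator varieties of distinguished modules of reductive Lie algebras}, with an appendix by I. Karshon. arXiv:2001.11746.

\bibitem[HLLS]{HLLS}
A. Hazeltine, B. Liu, C.-H. Lo and F. Shahidi, {\it On the upper bound of wavefront sets for representations of $p$-adic groups}. arXiv:2403.11976.

\bibitem[J14]{J14}
D. Jiang, {\it Automorphic integral transforms for classical groups I: endoscopy correspondences}. Contemp. Math. 614 (2014), 179--242.

\bibitem[JL16]{JL16}
D. Jiang and B. Liu, {\it Arthur parameters and Fourier coefficients for automorphic forms on symplectic groups}. Ann. Inst. Fourier 66 (2016), 477--519.

\bibitem[JL25]{JL25}
D. Jiang and B. Liu, {\it On wavefront sets of global Arthur packets of classical groups: upper bound}. J. Eur. Math. Soc. 27 (2025), 3841--3888. Theorem numbers refer to the version of arXiv:2107.14429 dated December 2021.

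\bibitem[KMSW14]{KMSW14}
T. Kaletha, A. M\'inguez, S. W. Shin and P.-J. White, {\it Endoscopic classification of representations: inner forms of unitary groups}. arXiv:1409.3731.

\bibitem[Ke83]{Ke83}
G. Kempken, {\it Induced conjugacy classes in classical Lie algebras}. Abh. Math. Sem. Univ. Hamburg 53 (1983), 53--83.

\bibitem[LS26]{LS26}
B. Liu and F. Shahidi, {\it On Jiang's wavefront sets conjecture for representations in local Arthur packets}. arXiv:2603.13465.

\bibitem[MW87]{MW87}
C. M{\oe}glin and J.-L. Waldspurger, {\it Mod\`eles de Whittaker d\'eg\'en\'er\'es pour des groupes $p$-adiques}. Math. Z. 196 (1987), 427--452.

\bibitem[Mok15]{Mok15}
C. P. Mok, {\it Endoscopic classification of representations of quasi-split unitary groups}. Mem. Amer. Math. Soc. 235 (2015), no. 1108.

\bibitem[MT11]{MT11}
G. Mui\'c and M. Tadi\'c, {\it Unramified unitary duals for split classical $p$-adic groups; the topology and isolated representations}. In: On certain $L$-functions, Clay Math. Proc. 13, 2011.

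\bibitem[Oka21]{Oka21}
E. Okada, {\it The wavefront set over a maximal unramified field extension}. arXiv:2107.10591.

\bibitem[Sp82]{Sp82}
N. Spaltenstein, {\it Classes unipotentes et sous-groupes de Borel}. Lecture Notes in Math. 946, Springer, 1982.

\end{thebibliography}

\end{document}
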